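\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title[Cliques in graphs with a forbidden subdivision]{A short proof of the Lee--Oum bound on cliques in graphs with a forbidden subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Oum proved that an $n$-vertex graph with no $K_t$-subdivision has at
most $2^{50t}n$ cliques, and at most $2^{(5+o(1))t}n$ cliques as $t\to\infty$.
We give a short proof of both bounds, with $10$ in place of $50$.
The idea is to show, by deleting one vertex at a time, that the cliques of size
$k+1$ outnumber those of size $k$ by a factor of at most $124(t/k)^2$.
\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple. By a \emph{clique} we mean a set of vertices,
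possibly empty, any two of which are adjacent. We write $c_k(G)$ for the number
of cliques of size $k$ in a graph $G$. A \emph{$K_t$-subdivision} in $G$
consists of $t$ \emph{branch vertices} and a path between each two of them, such
that the interiors of the paths avoid each other and the branch vertices. A graph
with no $K_t$-minor has no $K_t$-subdivision.

Bollob\'as and Thomason~\cite{BoTh} and Koml\'os and Szemer\'edi~\cite{KoSz}
showed that excluding a $K_t$-subdivision bounds the average degree by $O(t^2)$.
It follows that the number of cliques is linear in the number $n$ of vertices,
as noted for excluded minors by Norine, Seymour, Thomas, and Wollan~\cite{NSTW}
and by Reed and Wood~\cite{ReWo}. Wood~\cite{Wood} asked whether $2^{O(t)}n$ is
an upper bound for graphs with no $K_t$-minor. Fomin, Oum, and
Thilikos~\cite{FoOuTh} obtained $2^{O(t\ln\ln t)}n$ for minors and
$2^{O(t\ln t)}n$ for subdivisions. Lee and Oum~\cite{LeOu} answered the question
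by proving the bounds $2^{50t}n$ and $2^{(5+o(1))t}n$ for subdivisions. Fox and
Wei then found the asymptotically sharp bound $3^{2t/3+o(t)}n$ for
minors~\cite{FoWe1} and, by a longer argument, the bound $2^{1.817t+o(t)}n$ for
subdivisions~\cite{FoWe2}. Shi and Wei~\cite{ShWe} treated cliques of a given
size in graphs with no $K_t$-minor.

The proofs in \cite{LeOu,FoWe1,FoWe2} enumerate cliques by an algorithm going
back to Kleitman and Winston~\cite{KlWi}. They stop it when the remaining graph
is small or dense, bound the number of ways to reach that point, and count the
cliques of a dense graph by a second argument. We replace all of these steps by
a single induction, which compares $c_{k+1}$ with $c_k$.

\begin{thm}\label{thm:main}
Let $t$ and $n$ be positive integers, and let $G$ be an $n$-vertex graph with no
$K_t$-subdivision. Then $G$ has at most $2^{10t}n$ cliques. Moreover, $G$ has at
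most $(4e^2+o(1))^tn$ cliques, where the $o(1)$ term depends only on $t$ and
vanishes as $t\to\infty$.
\end{thm}

Since $4e^2<2^5$, this contains both bounds of Lee and Oum.

\section{Proof of the theorem}

Every $m$-vertex graph satisfies $(k+1)c_{k+1}\le m\,c_k$. We first show that
$m$ can be replaced by the number of vertices left after passing $r$ times to
the neighborhood of a vertex of minimum degree, at the price of replacing the
factor $k+1$ by $k+1-r$. We then show that, without a $K_t$-subdivision, only
$O(t^2/r)$ vertices are left. Taking $r$ close to $k/2$ bounds $c_{k+1}/c_k$ by
$O(t^2/k^2)$, and the product of these bounds over $k<t$ is $2^{O(t)}$.

The only result we quote is the average degree bound mentioned above, which is
also used in~\cite{LeOu} and~\cite{FoWe2}.

\begin{thm}[{\cite{BoTh,KoSz}; see \cite[Theorem 7.2.1]{Diestel} for the constant}]\label{thm:degree}
A nonempty graph with no $K_t$-subdivision has average degree less than $10t^2$.
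\end{thm}

\subsection{Comparing cliques of consecutive sizes}

The following lemma applies to all graphs. Branching at a vertex of small degree
is the idea of Kleitman and Winston~\cite{KlWi}, and Buci\'c, Fox, and
Pham~\cite{BuFoPh} have carried it out by induction to bound the number of
independent sets of a given size. Here the induction bounds a ratio. Such ratios
have been bounded from below by Moon and Moser~\cite{MoMo} and, recently, by
Post~\cite{Post}.

\begin{lem}\label{lem:ratio}
Let $k\ge r\ge0$ be integers, let $m_0,\ldots,m_r$ be non-negative reals, and
let $G$ be a graph with at most $m_0$ vertices. Suppose that, for $0\le i<r$,
every nonempty induced subgraph of $G$ with at most $m_i$ vertices has a vertex
of degree at most $m_{i+1}$. Then
\[
  (k+1-r)\,c_{k+1}(G)\le m_r\,c_k(G).
\]
\end{lem}

\begin{proof}
The case $r=0$ holds because a clique of size $k+1$ contains $k+1$ cliques of
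size $k$, each of which lies in at most $m_0$ cliques of size $k+1$. For the
general case we use induction on the number of vertices, for all values of the
parameters at once. We may assume that $r\ge1$ and that $G$ is nonempty.

Take a vertex $v$ of degree at most $m_1$, and let $H$ be the subgraph induced
by its neighbors. The graph $G-v$ satisfies the hypothesis with the same
parameters as $G$. The graph $H$ satisfies it with $k-1$, $r-1$, and the
sequence $m_1,\ldots,m_r$. As $(k-1)+1-(r-1)=k+1-r$, induction gives
\begin{align*}
  (k+1-r)\,c_{k+1}(G-v)&\le m_r\,c_k(G-v),\\
  (k+1-r)\,c_{k}(H)&\le m_r\,c_{k-1}(H).
\end{align*}
Add these inequalities and use $c_j(G)=c_j(G-v)+c_{j-1}(H)$ for $j=k+1$ and
$j=k$.
\end{proof}

\subsection{Bounding the minimum degree}

To apply Lemma~\ref{lem:ratio}, we need a vertex of small degree in each
subgraph. The next lemma provides one by the averaging and greedy argument used
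in~\cite{LeOu} and~\cite{FoWe2}. Define an increasing function $f$ on the
positive reals by
\begin{equation}\label{eq:f}
  \frac1{f(x)}=\frac1x+\frac1{3x+t^2},
  \qquad\text{that is,}\qquad
  f(x)=x-\frac{x^2}{4x+t^2}.
\end{equation}

\begin{lem}\label{lem:degree}
A graph with $m\ge2t$ vertices and no $K_t$-subdivision has minimum degree less
than $f(m)$.
\end{lem}

\begin{proof}
Write the minimum degree as $m-d$. The proportion of pairs of vertices that are
non-adjacent is at most $\frac{d-1}{m-1}\le\frac dm$. By averaging, some set $T$
of $t$ vertices contains at most $\frac{t^2d}{2m}$ non-adjacent pairs. Any two
vertices have at least $m-2d$ common neighbors, and hence at least
$\frac m2-2d$ outside $T$.

If $\frac m2-2d\ge\frac{t^2d}{2m}$, then we can greedily assign to the
non-adjacent pairs in $T$ distinct common neighbors outside $T$. This gives a
$K_t$-subdivision whose branch vertices are the elements of $T$. Therefore
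$\frac m2-2d<\frac{t^2d}{2m}$, which rearranges to $d>\frac{m^2}{4m+t^2}$.
\end{proof}

\subsection{Completing the proof}

Let $G$ be as in Theorem~\ref{thm:main}. Put $m_0=n$, $m_1=10t^2$, and
$m_{i+1}=f(m_i)$ for $i\ge1$. By~\eqref{eq:f},
\begin{equation}\label{eq:sum}
  \frac{t^2}{m_r}=\frac1{10}+\sum_{i=1}^{r-1}\frac1{1+3m_i/t^2}
  \qquad(r\ge1).
\end{equation}
Since $0<m_i\le10t^2$ for $i\ge1$, each of the $r$ terms on the right lies
between $\frac1{31}$ and $1$. Hence
\[
  m_r=\beta_r\frac{t^2}{r},\qquad\text{where } 1\le\beta_r\le31.
\]
By~\eqref{eq:sum} and induction, $m_r/t^2$ depends only on $r$, and so does
$\beta_r$. Also $m_i/t^2\to0$, so the terms in~\eqref{eq:sum} tend to $1$, and
thus $\beta_r\to1$ as $r\to\infty$.

Let $1\le k<t$ and $r=\lceil k/2\rceil$, so that $r\le t/2$. We check the
hypothesis of Lemma~\ref{lem:ratio}. For $i=0$ it follows from
Theorem~\ref{thm:degree}. For $1\le i<r$, consider a nonempty induced subgraph
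with $m\le m_i$ vertices. If $m\ge2t$, then its minimum degree is less than
$f(m)\le m_{i+1}$ by Lemma~\ref{lem:degree}. Otherwise all its degrees are less
than $2t\le t^2/r\le m_{i+1}$.

So Lemma~\ref{lem:ratio} applies. Both $r$ and $k+1-r$ are at least $k/2$, and
we obtain
\begin{equation}\label{eq:ratio}
  c_{k+1}(G)\le\gamma_k\frac{t^2}{k^2}\,c_k(G),
  \qquad\text{where }\gamma_k=4\beta_{\lceil k/2\rceil}.
\end{equation}
Note that $4\le\gamma_k\le124$ and $\gamma_k\to4$. Starting from $c_1(G)=n$ and
using $t^k/k!\le e^t$, we get, for $0\le k<t$,
\[
  c_{k+1}(G)\le\gamma_1\cdots\gamma_k\Bigl(\frac{t^k}{k!}\Bigr)^2n
  \le\gamma_1\cdots\gamma_k\,e^{2t}n.
\]
The last expression is at least $1$, and it at least doubles when $k$ increases
by one. As $G$ has no clique of size $t$, its number of cliques is
\[
  1+\sum_{k=0}^{t-2}c_{k+1}(G)\le\gamma_1\cdots\gamma_{t-1}\,e^{2t}n.
\]
This is at most $(124e^2)^tn<2^{10t}n$, and it equals $(4e^2+o(1))^tn$ because
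$\gamma_k\to4$. Theorem~\ref{thm:main} follows. \qed

\section{Remarks}

Theorem~\ref{thm:degree} and the absence of a clique of size $t$ do not suffice
for a bound of the form $2^{O(t)}n$. Indeed, the complete $(t-1)$-partite graph
with parts of size $t$ has fewer than $t^2$ vertices and $(t+1)^{t-1}$ cliques.

Inequality~\eqref{eq:ratio} is sharp up to a constant factor for every
$1\le k\le t/3$. To see this, take the complete $2k$-partite graph with parts of
size $q=\lfloor t^2/(8k^2)\rfloor\ge1$, which has at most $t^2/(4k)$ vertices. A
$K_t$-subdivision with $t_j$ branch vertices in the $j$-th part would need at
least
\[
  t+\sum_{j=1}^{2k}\binom{t_j}{2}>\frac12\sum_{j=1}^{2k}t_j^2\ge\frac{t^2}{4k}
\]
vertices, so there is none. On the other hand, $c_j=\binom{2k}{j}q^j$, and so
$c_{k+1}/c_k=qk/(k+1)\ge t^2/(32k^2)$.

We have chosen simplicity over the asymptotic constant in the exponent. Ours is
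$\log_2(4e^2)<4.89$. Lee and Oum remark that adjusting their parameters gives a
constant below $4$, and Fox and Wei~\cite{FoWe2} obtain $1.817$. The latter
authors conjecture that the truth is $\frac23\log_23$, the value given by Wood's
example $K_{2,2,\ldots,2}$~\cite{Wood}.

\end{document}
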